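\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Kosterlitz-Thouless Criticality of the Cluster Glass Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rare ordered droplets in a disordered metal interact through the RKKY coupling
and freeze into a cluster glass (CG). The large-$N$ mean-field theory of this
process has been thought to give a first-order transition from the paramagnetic
Fermi liquid (PMFL) at low temperatures. We prove that this theory has exactly
one stable solution at every coupling and temperature, so that it has neither a
first-order transition nor a tricritical point. We then obtain its quantum
critical behavior exactly and find it to be of Kosterlitz-Thouless type. The
Griffiths exponent approaches the value 2 with a square-root cusp. At a distance
$\delta$ inside the glass, the order parameter and the freezing temperature
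vanish as $\exp(-{\rm const}/\sqrt{\delta})$. One nonuniversal amplitude fixes
all three singularities.
\end{abstract}

\maketitle

Near a quantum critical point, the response of a disordered magnet can be
dominated by rare regions ({\it droplets}) which are locally ordered while the
bulk is not \cite{griffiths,review}. In a metal, their fate depends on the
symmetry of the order parameter. Landau damping freezes a large Ising droplet
\cite{ising}, but a droplet with continuous symmetry keeps fluctuating, at a rate
exponentially small in its volume. The result is a quantum Griffiths phase with
energies distributed as $\epsilon^{\alpha-1}$ \cite{vs}, which for short-ranged
couplings ends at an infinite-randomness critical point \cite{hoyos}. Several
alloys show such power laws, together with glassy freezing at the lowest
temperatures \cite{expt}.

The conduction electrons also couple distant droplets. Dobrosavljevi\'c and
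Miranda \cite{dm} treated this RKKY coupling self-consistently and found that for
$\alpha<2$ it makes the dissipation sub-Ohmic, producing a cluster glass (CG).
Case and Dobrosavljevi\'c \cite{cd} then studied the transition from the
paramagnetic Fermi liquid (PMFL). They showed that the exponent is renormalized
to $\alpha'=\alpha\lambda_{\rm SG}$, where $\lambda_{\rm SG}$ is the spin glass
stability eigenvalue. This eigenvalue is thus still positive when the PMFL
reaches its limit $\alpha'=2$. From this, and from a numerical iteration, they
inferred a first-order line ending at a tricritical point, and they fitted
$\ln T_{\rm c}$ to the inverse distance from the transition. To our knowledge
this conclusion has not been revised.

Other scenarios have been found in related models. Approximate strong-disorder
renormalization gives Kosterlitz-Thouless (KT) flows for Ising chains \cite{jki}
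and superconducting islands \cite{tf} with unfrustrated power-law couplings. An
essential singularity also appears in a self-consistent theory of electronic
Griffiths phases \cite{tdm}.

In this Letter, we determine the critical behavior of the equations of
Refs.~\cite{dm,cd} without truncating them, and for any strength of the RKKY
coupling. We first show that the two phases never coexist. We then reduce the
problem to one integral equation and prove that its scaling limit is the KT flow
\cite{kosterlitz}. The positive value of $\lambda_{\rm SG}$ noticed in
Ref.~\cite{cd} is correct, but it is the analogue of the universal stiffness jump
\cite{nk}, and the order parameter vanishes faster than any power.

{\it Self-consistency conditions.}---
Each droplet is an $N$-component field with Ohmic dynamics, bare mass $r_i$ and
quartic coupling $u$. The random RKKY couplings have total variance $\tilde g$.
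At the $N=\infty$ saddle point \cite{dm,cd},
\begin{align}
\chi_i(\omega_n)&=\frac{1/2}
{r_i+\lambda_i+|\omega_n|-\tilde g\,\overline{\chi}(\omega_n)},\label{chi}\\
\lambda_i&=uT\sum_{\omega_n}\chi_i(\omega_n)+uq_i,\label{lam}
\end{align}
where $\overline\chi=\langle\chi_i\rangle$ is the average over droplets. We have
added the frozen moment $q_i$, which vanishes in the PMFL, in the
replica-symmetric form appropriate to $N=\infty$ \cite{rs}. A droplet feels a
static random field of variance $2\tilde gq$, where $q=\langle q_i\rangle$ is the
Edwards-Anderson parameter, so $q_i=2\tilde gq\chi_i(0)^2$. Averaging gives
\begin{equation}
q\,\lambda_{\rm SG}=0,\qquad
\lambda_{\rm SG}=1-2\tilde g\langle\chi_i(0)^2\rangle .\label{comp}
\end{equation}

We choose units with $u=2\pi$. The Poisson distribution of Ref.~\cite{cd} is then
$r_i=\hat r-s$, where the size $s\ge0$ has density $\alpha e^{-\alpha s}$ and
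$\hat r$ tunes the transition. The frequency cutoff $\Lambda$ is sent to infinity
after absorbing $\ln\Lambda$ into $\hat r$.

Let $g=\tilde g/2$ and $Q=\pi\tilde gq$. Define the droplet energy
$\epsilon=1/[2\chi_i(0)]$ and the damping kernel
$K(\omega)=\omega+\tilde g[\overline\chi(0)-\overline\chi(\omega)]$. Equations
\eqref{chi} and \eqref{lam} become
\begin{align}
\omega&=W(K)\equiv K-g\Big\langle\frac1\epsilon-\frac1{\epsilon+K}\Big\rangle,
\label{W}\\
\epsilon&=c-s+\Sigma(\epsilon)+Q/\epsilon^2,\label{eps}
\end{align}
where $c=\hat r-g\langle1/\epsilon\rangle$ and
\[
\Sigma(\epsilon)=\lim_{\Lambda\to\infty}\Big[\sum_{|\omega_n|\le\Lambda}
\frac{\pi T}{\epsilon+K(|\omega_n|)}-\ln\Lambda\Big].
\]
Note that $\lambda_{\rm SG}=1-g\langle\epsilon^{-2}\rangle=W'(0)$. By a
{\it solution} we always mean a physical and stable one, with $\epsilon>0$,
$K\ge0$, $Q\ge0$ and $\lambda_{\rm SG}\ge0$.

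We will prove the following. There is exactly one solution for each
$(\hat r,T)$. It depends continuously on these parameters, and it has $q>0$
precisely for $\hat r<\hat r_{\rm c}(T)$. For $\alpha\le2$ the ground state is
always glassy. For $\alpha>2$ the point $\hat r_{\rm c}\equiv\hat r_{\rm c}(0)$
is finite, and there is a constant $a>0$ such that, as $\delta\to0^+$,
\begin{align}
\alpha'-2&\simeq a\sqrt\delta&&(\hat r=\hat r_{\rm c}+\delta,\ T=0),\label{r1}\\
\ln q&\simeq-\frac{4\pi}{a\sqrt\delta}&&(\hat r=\hat r_{\rm c}-\delta,\ T=0),
\label{r2}\\
\ln T_{\rm c}&\simeq-\frac{2\pi}{a\sqrt\delta}&&(\hat r=\hat r_{\rm c}-\delta).
\label{r3}
\end{align}
Here $\simeq$ means that the ratio tends to one. Moreover, let $T\to0$ at fixed
$z=\frac14a^2(\hat r-\hat r_{\rm c})\ln^2T$. The system is then glassy for
$z<-\pi^2$, while for $z>-\pi^2$ it is paramagnetic, with
\begin{equation}
(\alpha\lambda_{\rm SG}-2)\ln(1/T)\to2\sqrt z\coth\sqrt z .\label{r4}
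\end{equation}

{\it Absence of a first-order transition.}---
The function $W$ is convex and increasing. Hence $K(\omega)$ is concave and
increasing, with $\omega\le K\le\omega+\sqrt g$, where we used
$g\langle1/\epsilon\rangle\le\sqrt g$. The Matsubara sum is the trapezoidal
approximation to the integral of the convex decreasing function
$1/(\epsilon+K)$. It exceeds the integral by an amount between $0$ and
$\pi T/\epsilon$, so
\begin{equation}
-\ln(\epsilon+\sqrt g)\le\Sigma(\epsilon)\le-\ln\epsilon+\pi T/\epsilon .
\label{bounds}
\end{equation}
Since $\Sigma$ is decreasing, $\epsilon(s)$ is continuous and decreases to zero
as $s\to\infty$.

We compare two solutions at the same $T$ by sliding one over the other, a device
familiar from elliptic equations \cite{bn}. Suppose that $Q_1\le Q_2$ and that
$m=\max_s(\epsilon_1-\epsilon_2)$ is positive. At fixed $K$, $W$ increases with
every droplet energy, so $\epsilon_1\le\epsilon_2+m$ gives
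\[
W_1(K)\le W_2(K+m)-W_2(m)\le W_2(K+m).
\]
Thus $K_2(\omega)\le K_1(\omega)+m$. For the droplet which attains the maximum,
$\epsilon_1+K_1\ge\epsilon_2+K_2$ at all frequencies. Its $\Sigma$ and
$Q/\epsilon^2$ are therefore no larger in solution 1 than in solution 2, and
Eq.~\eqref{eps} yields $m\le c_1-c_2$. On the other hand,
\[
c_1-c_2\le\hat r_1-\hat r_2
+g\Big\langle\frac1{\epsilon_2}-\frac1{\epsilon_2+m}\Big\rangle .
\]
The last term equals $m-W_2(m)$, and we conclude that
\begin{equation}
0<W_2(m)\le\hat r_1-\hat r_2 .\label{slide}
\end{equation}

It follows that $\hat r_1\le\hat r_2$ and $Q_1\le Q_2$ imply
$\epsilon_1\le\epsilon_2$ for all $s$. If in addition $Q_2>0$, then
$g\langle\epsilon_2^{-2}\rangle=1\ge g\langle\epsilon_1^{-2}\rangle$ forces
$\epsilon_1=\epsilon_2$, and Eq.~\eqref{eps} gives $Q_1=Q_2$ and
$\hat r_1=\hat r_2$. If instead $Q_1=Q_2=0$ and $\hat r_1=\hat r_2$, we may
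exchange the labels and again find $\epsilon_1=\epsilon_2$. The solution is
therefore unique, and $Q$ decreases strictly with $\hat r$ wherever it is
positive. This argument works equally well with a finite cutoff.

Existence follows from Schauder's fixed point theorem. The distributions of
$\epsilon$ on $[0,E]$ with $g\langle\epsilon^{-2}\rangle\le1$ form a convex,
weakly compact set, on which $c$ and $\Sigma$ are continuous. Given such a
distribution, solve Eq.~\eqref{eps} for a new $\epsilon_Q(s)$, taken to be zero
if there is no root. Choose the least $Q\ge0$ with
$g\langle\epsilon_Q^{-2}\rangle\le1$. By Eq.~\eqref{bounds},
$Q/\epsilon_Q^2\le2\epsilon_Q+s+{\rm const}$. This bounds $Q$, and hence
$\epsilon_Q$, independently of $E$, so the set is mapped into itself for large
$E$. It also provides dominated convergence for $Q>0$, so that $Q>0$ implies
$g\langle\epsilon_Q^{-2}\rangle=1$. Along a convergent sequence of distributions,
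any limit of the $Q$'s satisfies the inequality by Fatou's lemma, with equality
if the limit is positive. It is thus the least allowed value, and the map is
continuous. A fixed point is a solution.

The map is also continuous in $\hat r$ and $T$. By compactness and uniqueness, so
are $\epsilon(s)$, $c$ and $q$, and with them $\langle\lambda_i\rangle$, which is
proportional to the $\hat r$ derivative of the free energy. For very negative
$\hat r$ we must have $Q>0$, since otherwise Eq.~\eqref{bounds} would give
$\epsilon<\sqrt g$ for all $s$. The glass therefore occupies a half-line
$\hat r<\hat r_{\rm c}(T)$.

At $T>0$, separating the $n=0$ term of $\Sigma$ gives
$\pi T/\epsilon\le2\epsilon+s-\hat r+{\rm const}$. Hence $\lambda_{\rm SG}$ is
continuous, tends to one as $\hat r\to\infty$, and vanishes at a finite
$\hat r_{\rm c}(T)$. Since $W_2(m)\ge m\lambda_{\rm SG}$, Eq.~\eqref{slide} also
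bounds the response $\partial\epsilon/\partial\hat r$ in the PMFL by
$1/\lambda_{\rm SG}$. There is thus no spinodal with $\lambda_{\rm SG}>0$ at any
$T>0$. The numerical threshold reported in Ref.~\cite{cd} cannot be an
instability of the solution.

{\it Flow equations for distributed droplets.}---
Let $s(\ell)$ be the size at which $\epsilon=e^{-\ell}$, as given by
Eq.~\eqref{eps} and allowing negative values. The fraction of droplets with lower
energy is $F=e^{-\alpha\max(s,0)}$. The role of the KT fugacity will be played by
\[
y(\ell)=gF/\epsilon^2=g\,e^{2\ell-\alpha\max(s,0)} .
\]
Changing variables from $\omega$ to $K$, the $T=0$ form of $\Sigma$ becomes
\[
-\ln\epsilon-2g\int_0^\infty\frac{{\rm d}K}{\epsilon+K}
\int_0^\infty\frac{F(\epsilon')\,{\rm d}\epsilon'}{(\epsilon'+K)^3}.
\]
With $*$ denoting convolution in $\ell$, we obtain the closed equation
\begin{gather}
s=c+\ell-e^{-\ell}+R-A*y,\label{closed}\\
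A(\tau)=\int_0^\infty\frac{2\,{\rm d}\zeta}{(1+\zeta)^3(\zeta+e^{-\tau})},
\nonumber\\
\lambda_{\rm SG}=1-2\int y\,{\rm d}\ell,\qquad
\hat r=c+\int ye^{-\ell}{\rm d}\ell .\label{moments}
\end{gather}
The functions $A$, $A'$ and $A''$ are positive, with $A,A'\le e^\tau$ and
$A''=O(e^{-|\tau|/2})$. As $\tau\to\infty$, $A'\to2$ and $A=2\tau+O(1)$. Two
integrations by parts give the identity
\begin{equation}
3A=A'+e^\tau(2-A').\label{ident}
\end{equation}

The term $R$ is the sum of $Qe^{2\ell}$ and the trapezoidal error in $\Sigma$.
The $\ell$ derivative of this error is $\epsilon$ times the trapezoidal error for
$(\epsilon+K)^{-2}$, and lies between $\max(0,\pi T/\epsilon-1)$ and
$\pi T/\epsilon$. Defining $e^{-L}=\max(\sqrt Q,\pi T)$, we have $R,R'\ge0$ and
\begin{equation}
\begin{aligned}
R,\,R'&\le3e^{\ell-L}&&(\ell\le L),\\
R'&\ge e^{\ell-L}-1&&(\ell\ge L).
\end{aligned}\label{R}
\end{equation}
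Freezing and temperature thus both act as an infrared cutoff at $\ell=L$.

Because $ye^{-2\ell}$ is nonincreasing and $\int y\le1/2$, we have $y\le1$,
$y(\infty)=0$, and
\begin{equation}
\int_0^\infty e^{-\tau}y(\ell+\tau)\,{\rm d}\tau\le2\sqrt{y(\ell)} .\label{tail}
\end{equation}
Now define $x(\ell)=2-\alpha+2\alpha\int_{-\infty}^\ell y$, so that
$x(\infty)=2-\alpha\lambda_{\rm SG}$. Where $s>0$, differentiating
Eq.~\eqref{closed} gives the exact flow
\begin{equation}
\begin{aligned}
x'&=2\alpha y,\\
(\ln y)'&=x+\alpha D*y-\alpha e^{-\ell}-\alpha R' .
\end{aligned}\label{flow}
\end{equation}
Here $D=A'-2\Theta$, with $\Theta$ the step function. It is negative for
$\tau>0$, at most $e^\tau$ for $\tau<0$, and $O(e^{-|\tau|/2})$ throughout. Using
Eq.~\eqref{tail} and $A'<2$, we find
\begin{equation}
(\ln y)'\le x+2\alpha\sqrt y,\qquad(\ln y)'\le2-\alpha R' .\label{upper}
\end{equation}

The first inequality traps the flow in the paramagnet. Suppose that
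$x=-\sigma<0$ and $y<(\sigma/8\alpha)^2$ at some $\ell_1$ with $s>0$. As long as
$x\le-3\sigma/4$, $y$ decays at a rate of at least $\sigma/2$. This condition
then holds for all $\ell>\ell_1$, and
\begin{equation}
x(\infty)-x(\ell_1)\le4\alpha y(\ell_1)/\sigma<\sigma/4 .\label{trap}
\end{equation}
In particular $\lambda_{\rm SG}>2/\alpha$, and so $Q=0$.

{\it The quantum critical point.}---
In the PMFL at $T=0$ we have $R=0$ and $(\ln y)'\to x(\infty)$. Hence
$\ln F/\ln\epsilon\to\alpha'=\alpha\lambda_{\rm SG}$, and integrability of $y$
requires $\alpha'\ge2$. These are the relations of Refs.~\cite{dm,cd}; the same
threshold governs the edge of a deformed Wigner matrix \cite{ls}. Since
$\alpha'<\alpha$, there is no PMFL at $T=0$ for $\alpha\le2$.

From now on $\alpha>2$. As $\hat r\to\infty$, Eq.~\eqref{bounds} gives
$s(\ell)\to\infty$ at each $\ell$. Then $y(0)\to0$ and $x(0)\to2-\alpha$, the
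flow is trapped, and so $\hat r_{\rm c}$ is finite. At $\hat r_{\rm c}$ we have
$Q=0$ by continuity. If $\alpha'$ exceeded 2 there, the trapping condition would
hold at some $\ell_1$. It would then also hold at slightly smaller $\hat r$,
where $Q>0$. Therefore $\alpha'=2$ {\it exactly at the transition}.

We mark this critical solution by a star. Since $(\ln y_*)'\to0$, both $D*y_*$
and $e^{-\ell}$ are $O(y_*)$, while $|x_*|=2\alpha\int_\ell^\infty y_*\gg y_*$.
Thus $(\ln y_*)'=x_*+O(y_*)$ is eventually negative, and
$(x_*^2-4\alpha y_*)'=O(y_*^2)$. Integrating from infinity gives
$x_*^2-4\alpha y_*=O(x_*y_*)$, or $x_*'=\frac12x_*^2[1+O(x_*)]$. It follows that
\begin{equation}
x_*=-\frac2\ell,\qquad y_*=\frac1{\alpha\ell^2},\label{crit}
\end{equation}
both with relative errors $O(\ln\ell/\ell)$, and that $y_*'=O(\ell^{-3})$.

The critical state therefore has $F\simeq\epsilon^2/(\alpha g\ln^2\epsilon)$.
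Since $W'(e^{-\ell})=(2-x_*)/\alpha+O(y_*)$, its damping kernel is
\[
K(\omega)=\frac{\alpha\omega}2\Big[1-\frac{1+o(1)}{\ln(1/\omega)}\Big].
\]
The dissipation remains Ohmic at the transition, in contrast to the
$\sqrt\omega$ law of the uniform metallic spin glass \cite{sro}.

{\it Departure from the critical solution.}---
We next show that $\hat r$ moves the flow off the critical trajectory at a
nonzero rate. Let $\ell_0$ be the zero of $s_*$. We work on $\ell\ge\ell_0-1$ and
write $w=1+|\ell|$. Linearizing Eq.~\eqref{closed} produces the positive operator
\[
({\cal L}S)(\ell)=\alpha\int_{\ell_0}^\infty
A(\ell-\ell')\,y_*(\ell')S(\ell')\,{\rm d}\ell' .
\]
Consider $S_0=e^\ell s_*'=1+e^\ell(1-A'*y_*)$, which describes a uniform shift of
all energies and lies between $1+2e^\ell/\alpha$ and $1+e^\ell$. We insert
$\alpha y_*s_*'\Theta(\ell-\ell_0)=2y_*-y_*'$ in ${\cal L}S_0$, integrate by
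parts, and use Eq.~\eqref{ident} with $\lambda_{\rm SG}=2/\alpha$. The result is
\begin{equation}
(1-{\cal L})S_0=1+2e^\ell/\alpha .\label{super}
\end{equation}
Hence ${\cal L}S_0\le(1-2/\alpha)S_0$, and ${\cal G}=\sum_{n\ge0}{\cal L}^n$
converges on functions that are $O(e^\ell)$. We claim that
\begin{equation}
{\cal G}e^\ell=O(e^\ell),\qquad{\cal G}w^p=O(w^p)\quad(p>2).\label{res}
\end{equation}
The first bound is immediate. For the second, Eq.~\eqref{crit} gives
${\cal L}w^p/w^p\to2/[p(p-1)]<1$. Split ${\cal L}={\cal L}_<+{\cal L}_>$ at a
value of $\ell'$ so large that ${\cal L}_>$ is a contraction in the supremum norm
with weight $w^p$. Then $Z={\cal G}w^p$ obeys ${\cal L}_<Z=O(w)$, and
$Z=\sum_n{\cal L}_>^n(w^p+{\cal L}_<Z)=O(w^p)$.

The response to a change of $c$ is $\eta={\cal G}1$. It is convex and strictly
increasing, because $A',A''>0$, and $\eta\le S_0$ by Eq.~\eqref{super}. Suppose
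that $\eta=O(\ell^p)$ with $1<p<3$. Differentiating $\eta=1+{\cal L}\eta$ gives
first $\eta'=O(\ell^{p-1})$ and then
\[
\eta''=2\eta/\ell^2+O(\ell^{p-3}\ln\ell).
\]
The homogeneous solutions are $\ell^2$ and $1/\ell$, so
$\eta=\eta_0\ell^2+O(\ell^{p-1}\ln\ell)$. Equation \eqref{res} allows $p=5/2$. If
$\eta_0$ vanished, we could repeat the argument with $p=7/4$ and obtain
$\eta=o(\ell)$, which is impossible for a convex, strictly increasing function.
Thus $\eta_0>0$. We also need
\begin{equation}
\gamma\equiv1-\alpha\int_{\ell_0}^\infty y_*\eta\,e^{-\ell}{\rm d}\ell
\ge1-2\int y_*\,{\rm d}\ell=\frac2\alpha ,
\end{equation}
where we used $\eta\le S_0$. The amplitude in Eqs.~\eqref{r1}--\eqref{r4} will be
\begin{equation}
a=\sqrt{12\alpha\eta_0/\gamma}.\label{a}
\end{equation}

Now take any solution near the critical one, in either phase and possibly at
$T>0$. Put $S=s_*-s$ and $b=c-c_*$. We show that there are constants
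$\theta\le1/2$, $M_0$ and $C$ such that
\begin{equation}
|S+b\eta|\le C\big(b^2w^4+e^{\ell-M}/M\big)\label{match}
\end{equation}
on the window $\ell_0-1\le\ell\le M$, whenever
$M_0\le M\le\min(\theta|b|^{-1/2},L/2)$.

Let $B(M)$ be the maximum of $|S|/(|b|w^2+e^{\ell-M}/M)$ on the window, and
suppose for the moment that $|S|\le1$ there. By Eq.~\eqref{closed},
$S=-b-R+A*(y-y_*)$. Below the window both sizes are negative, so $y=y_*$. The
part of the convolution above $M$ is $O(e^{\ell-M}/M)$ by Eq.~\eqref{tail},
because $y(M)=O(M^{-2})$. The same bound holds for $R$, and for the part of
$b{\cal L}\eta$ above $M$. Inside the window,
\[
y-y_*=\alpha y_*S\,\Theta(\ell-\ell_0)+O(y_*S^2),
\]
except where $s$ and $s_*$ differ in sign. This happens on an interval of length
$O(S)$ near $\ell_0$, with error $O(S)$, so its contribution is also quadratic.
Thus $S+b\eta$ obeys a linear equation whose kernel is ${\cal L}$ truncated at
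$M$, with these errors as its source. Equation \eqref{res} gives
\[
|S+b\eta|\le C\Big[B^2b^2w^4+\Big(1+\frac{B^2}M\Big)\frac{e^{\ell-M}}M\Big].
\]
Consequently $B\le C_1[1+B^2(\theta^2+1/M_0)]$, with $C_1\ge1$ independent of
$\theta$ and $M_0$. For small $\theta$ and large $M_0$ this excludes $B=2C_1$,
while $B\le2C_1$ ensures $|S|\le1$. Close to the critical point $B(M_0)\le1$,
since $S\to0$ on a fixed window. As $B$ is continuous in $M$, it stays below
$2C_1$, which proves Eq.~\eqref{match}.

{\it Kosterlitz-Thouless transition.}---
Consider a sequence of points approaching $(\hat r_{\rm c},0)$, and define the
diverging scale $H=\min(|b|^{-1/2},L)$. It is finite away from the critical
point, since $b=0$ and $L=\infty$ imply $S=0$ by Eq.~\eqref{match}. We rescale
\[
t=\ell/H,\qquad X=Hx,\qquad Y=\alpha H^2y .
\]
It suffices to treat subsequences along which $L/H\to t_L\in[1,\infty]$ and
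$12\alpha\eta_0bH^2\to\mu$. Note that $\mu=0$ requires $t_L=1$.

Take $M=\theta H$ in Eq.~\eqref{match}. Inserting the result in
Eq.~\eqref{moments} gives
$\hat r-\hat r_{\rm c}=\gamma b+O(b^2+e^{-\theta H})$, so that
\begin{equation}
\mu=a^2\lim\,(\hat r-\hat r_{\rm c})H^2 .\label{mu}
\end{equation}
Moreover $\ln(y/y_*)=\alpha S$, so for $0<t<\theta$ any limit of $Y$ satisfies
\begin{equation}
\ln(t^2Y)=-\mu t^2/12+O(t^4).\label{small}
\end{equation}

Let $I$ be a compact interval in $(0,t_L)$ which starts below $\theta$ and on
which $Y$ stays bounded. Since $X'=2Y$, the variation of $X$ on $I$ is bounded.
The term $H\,D*y$ of the rescaled flow is bounded on $I$ by Eq.~\eqref{tail}, and
it is $O(1/H)$ in the interior. The last two terms of Eq.~\eqref{flow} are
exponentially small. As $\ln Y$ is bounded at small $t$, the flow then bounds $X$
itself. Hence $X$ and $\ln Y$ are uniformly Lipschitz on $I$, and every limit
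obeys the KT equations
\begin{equation}
X'=2Y,\qquad Y'=XY .
\end{equation}
The only solution compatible with Eq.~\eqref{small} is
\begin{equation}
X=-\sqrt\mu\coth\frac{\sqrt\mu\,t}2,\qquad
Y=\frac{\mu}{4\sinh^2(\sqrt\mu\,t/2)} .\label{KT}
\end{equation}
For $\mu<0$ it diverges at $t_{\rm b}=2\pi/\sqrt{|\mu|}$; otherwise we set
$t_{\rm b}=\infty$. Convergence holds for all $t<\min(t_{\rm b},t_L)$, as is seen
by ending $I$ at the first point where $Y$ exceeds this solution by one. It
remains to follow the exact flow to its end in three cases.

(i) If $t_L<t_{\rm b}$, start at $t_1$ just below $t_L$. The first inequality in
Eq.~\eqref{upper} reads $(\ln Y)'\le X+2\sqrt{\alpha Y}$. Together with $X'=2Y$,
it keeps $X$ and $Y$ bounded above on an interval whose length does not shrink as
$t_1\to t_L$. Beyond $\ell=L+{\rm const}$, Eqs.~\eqref{R} and \eqref{upper} give
$(\ln y)'\le-1$. The change of $X$ after $t_1$ is thus $O(t_L-t_1)+o(1)$, and
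$Hx(\infty)\to X(t_L)$.

(ii) If $t_L=t_{\rm b}=\infty$, then $\mu>0$. At large $t$, $X\to-\sqrt\mu$ and
$Y\to0$, so Eq.~\eqref{trap} applies and gives $Hx(\infty)\to-\sqrt\mu$.

(iii) The case $t_L>t_{\rm b}$ cannot occur. Indeed, let
$\hat x=x+\alpha D*y$. Since $y(\ell-\tau)\ge e^{-2\tau}y(\ell)$ for $\tau>0$, we
have $\hat x'=\alpha A''*y\ge c_0y$ with $c_0>0$. Start at $t_1$ just below
$t_{\rm b}$, where $\hat x>0$ and $\hat x^2\ge\alpha y$ by Eq.~\eqref{KT}. Up to
any fixed $t_2<t_L$, the terms $e^{-\ell}$ and $R'$ are negligible, so
$\hat x/2\le(\ln y)'\le\hat x$. Then $(\hat x^2)'\ge2c_0y'$, whence
$\hat x^2\ge c_1y$ with $c_1=\min(\alpha,2c_0)$, and
$(y^{-1/2})'\le-\sqrt{c_1}/4$. This makes $y$ diverge within a rescaled distance
$O(t_{\rm b}-t_1)$, and hence before $t_2$ if $t_2>t_{\rm b}$. That contradicts
$y\le1$.

These cases yield all of the stated results. A glassy solution has
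$x(\infty)=2$, which excludes (i) and (ii). It must therefore have
$t_L=t_{\rm b}<\infty$, and by Eq.~\eqref{mu}
\begin{equation}
L\sqrt{\hat r_{\rm c}-\hat r}\to2\pi/a .\label{L}
\end{equation}
At $T=0$, $L=-\frac12\ln Q$, and this is Eq.~\eqref{r2}. In the PMFL at $T=0$ we
have $L=\infty$ and $\mu>0$, and case (ii) gives Eq.~\eqref{r1}.

Finally, let $T\to0$ at fixed $z$. Since $L\le\ln(1/T)$, Eq.~\eqref{L} allows
$Q>0$ only if $z\le-\pi^2$. If $Q=0$, then $L\simeq\ln(1/T)$ and
$\mu t_L^2=4z$, so case (iii) excludes $z<-\pi^2$. For $z>-\pi^2$, case (i) gives
Eq.~\eqref{r4}. The phase boundary thus tends to $z=-\pi^2$, which is
Eq.~\eqref{r3}.

We can now see why the transition looked discontinuous. At $T=0$,
$\lambda_{\rm SG}$ does jump, from $2/\alpha$ to zero. The jump is carried by
droplets whose energy $e^{-L}$ vanishes at the transition, and it leaves $q$
continuous. A positive $\lambda_{\rm SG}$ does not signal a stable glass, because
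Eq.~\eqref{comp} requires $\lambda_{\rm SG}=0$ whenever $q>0$. At low $T$,
Eq.~\eqref{r4} shows that $\lambda_{\rm SG}$ stays close to $2/\alpha$ throughout
the critical region. It falls to zero only within a window that is narrow even on
the scale $1/\ln^2T$. At $\hat r=\hat r_{\rm c}$ it approaches its limit as
$(2/\alpha)[1+1/\ln(1/T)]$, the counterpart of the Weber-Minnhagen finite-size
law \cite{wm}.

In summary, we have shown that the large-$N$ mean-field theory of RKKY-coupled
droplets has no first-order transition at any temperature, and that its quantum
critical point is of KT type. The Griffiths exponent takes the place of the
stiffness, and the density of slow droplets that of the vortex fugacity. The
amplitude $a$ cancels between the two sides of the transition, leaving the
parameter-free relations
\[
[\alpha'(\hat r_{\rm c}+\delta)-2]\,
\ln\frac1{T_{\rm c}(\hat r_{\rm c}-\delta)}\to2\pi,\qquad
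\frac{\ln q}{\ln T_{\rm c}}\to2 .
\]
These results are exact for Eqs.~\eqref{chi}--\eqref{comp}. We have not addressed
$1/N$ corrections or spatial fluctuations in finite dimensions, either of which
may change the critical behavior of a real alloy.

\end{document}
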